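\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Comparing empty space hazard functions of germ-grain models
via avoidance probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Last and Szekli proved that, at fixed germ intensity, the directed empty
space hazard of a Neyman-Scott germ-grain model decreases when the cluster
size increases in the length biased generating function order. We give a
short proof of this theorem, for all distances, all sets of directions and
possibly lower-dimensional gauge bodies. The hazards are never computed.
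We show instead that two random closed sets have ordered hazards as soon
as the ratio of their avoidance functionals is monotone. The same
criterion gives the comparisons of Gauss-Poisson, mixed Poisson and
Boolean models in a few lines each.
\end{abstract}

\section{Introduction}

The empty space of a random closed set $Z\subset\R^d$ can be explored by
dilating a convex set $B$ about the origin until it touches $Z$. The
directed empty space hazard $r_B(t,C)$ is the rate at which this happens
at time $t$, with a direction in $C$, given that it has not happened
before. Clustering should lower this rate. Early comparisons of random
sets are due to Stoyan and Stoyan \cite{SS80}, Hall
\cite[Section 3.8]{Hall88} and Last and Holtmann \cite{LH99}. Last and
Szekli \cite{LS11} obtained inequalities $r_B(t,C)\ge\tilde r_B(t,C)$,
valid for all $t$ and $C$, for several pairs of germ-grain models.

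Their main result \cite[Proposition 4.9]{LS11} concerns Neyman-Scott germs
with cluster sizes $\eta$ and $\tilde\eta$. If $g$ and $\tilde g$ are the
probability generating functions of these variables, the relation
$\eta<_{l-g}\tilde\eta$ means that
\begin{equation}\label{lg}
\frac{g'(s)}{E[\eta]}\ge\frac{\tilde g'(s)}{E[\tilde\eta]},
\quad s\in[0,1].
\end{equation}
The result says that \eqref{lg} implies $r_B\ge\tilde r_B$ when the germ
intensity, the cluster point distribution and the grain distribution are
the same in both models. A companion result \cite[Proposition 5.2]{LS11}
treats mixed Poisson germs. The proofs in \cite{LS11}, which are the only
ones we know, start from a representation of $r_B$ by relative support
measures and Palm probabilities, derived from the work of Hug and Last
\cite{HL00} and Hug, Last and Weil \cite{HLW02}. The Palm distribution of
each germ process is then inserted, and the resulting formulas are
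compared term by term.

Our proof needs none of these tools. It works with the
\emph{avoidance functional}
\[
Q(K):=P(Z\cap K=\emptyset),\quad K\subset\R^d\text{ compact},
\]
and has two steps. First, if $Q/\tilde Q$ decreases as $K$ grows, then
$r_B\ge\tilde r_B$ (Proposition \ref{criterion}). This holds for general
random closed sets and follows by summing one elementary inequality over
a partition of a time interval. Second, for Neyman-Scott models
$\log(\tilde Q/Q)$ is an integral of $\varphi(p_K)$, where $p_K$ is the
probability that a single grain hits $K$, and \eqref{lg} says exactly
that $\varphi$ is increasing (Theorem \ref{NS}).

Both steps have precedents. Monotonicity of a ratio of survival functions
is the usual description of the hazard rate order \cite{MS02}, and our
condition is a set-indexed analogue of the weak multivariate hazard rate
order of Hu, Khaledi and Shaked \cite{HKS03}. We treat directions as
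competing risks, following the idea of Tsiatis \cite{Ts75} that a
cause-specific density can be read off from a joint survival function
near the diagonal. The avoidance functional of a Poisson cluster model is
classical \cite{DVJ03}, and Shaked and Wong \cite{SW97b} used generating
functions to order minima of samples of random size. B{\l}aszczyszyn and
Yogeshwaran \cite{BY14} compare point processes through the weaker
inequality $Q\le\tilde Q$, which orders empty space distributions in the
usual stochastic sense. What we add is that monotonicity of the ratio,
tested on non-convex sets $K$, controls the directed hazards and is easy
to verify.

Section 2 contains the definitions and checks that the hazards exist. The
criterion is proved in Section 3 and applied in Sections 4 and 5.
Statement numbers from \cite{LS11} refer to its arXiv version of December
2010.

\section{Preliminaries}

\subsection{Empty space hazard functions}

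We write $V_d$ for Lebesgue measure and $A^*:=\{-x:x\in A\}$. The words
increasing and decreasing are meant in the weak sense. Fix a
\emph{gauge body}, that is, a compact convex set $B\subset\R^d$ with
$0\in B$. Its interior may be empty. For a closed set $A$ put
\[
d_B(0,A):=\inf\{t\ge0:A\cap tB\ne\emptyset\},\qquad\inf\emptyset:=\infty.
\]
By compactness, $d_B(0,A)\le t$ if and only if $A\cap tB\ne\emptyset$.

Let $Z$ be a random closed set with $Q(K)>0$ for all compact $K$, and let
$T:=d_B(0,Z)$. Thus $P(T>t)=Q(tB)$. We say that $Z$ has \emph{unique
contact} if, almost surely on $\{0<T<\infty\}$, the set $Z\cap TB$
consists of one point. We write this point as $-TU$ and call $U\in B^*$
the \emph{contact direction}. The \emph{directed empty space hazard} is
\begin{equation}\label{hazard}
r_B(t,C):=\limsup_{h\downarrow0}
\frac{P(t<T\le t+h,\,U\in C)}{h\,P(T>t)},
\quad t\ge0,\ C\subset\R^d\text{ Borel}.
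\end{equation}
Objects belonging to a second random set $\tilde Z$ carry a tilde. As in
\cite{LS11}, the notation $Z<_{h-B}\tilde Z$ means that
$r_B(t,C)\ge\tilde r_B(t,C)$ for all $t\ge0$ and all Borel sets $C$.

\begin{remark}
In \cite{LS11} the hazard is a density of $t\mapsto P(T\le t,U\in C)$ on
$(0,\infty)$, divided by $P(T>t)$. By Lebesgue's differentiation theorem,
\eqref{hazard} is a version of it whenever the distribution of $T$ is
absolutely continuous on $(0,\infty)$. It agrees at \emph{every} $t\ge0$
with the explicit version in \cite[Theorem 2.1]{LS11}, which we do not
otherwise use, because that version is right-continuous. Indeed, the
density given there involves $t$ only through powers of $t$ and through
integrals, against finite measures, of the indicator that a closed set
misses $y+t(u+B)$, where $u\in B^*$. These compact sets increase
continuously with $t$, so the indicator is right-continuous.
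\end{remark}

\subsection{Germ-grain models}

Let $N=\{\xi_n\}$ be a stationary simple point process on $\R^d$ with
intensity $\lambda\in(0,\infty)$. Let $X_0,X_1,\ldots$ be i.i.d.\
non-empty compact convex sets, independent of $N$. The associated
\emph{germ-grain model} is $Z:=\bigcup_{n\ge1}(X_n+\xi_n)$. Every such
model below is subject to the standing assumptions of \cite{LS11}:
\begin{itemize}
\item[(A1)] $m(K):=E[V_d(K+X_0^*)]<\infty$ for all compact $K$.
\item[(A2)] Almost surely, no two support sets of $X_0$ and $B^*$ with
the same outer normal contain parallel segments (\emph{general relative
position}).
\item[(A3)] The second factorial moment measure $\alpha_2$ of $N$ vanishes
on Lebesgue null subsets of $\R^{2d}$. Equivalently, the reduced second
moment measure of $N$ is absolutely continuous.
\end{itemize}
The mean number of grains hitting $K$ is $\lambda m(K)<\infty$, so $Z$ is
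almost surely closed.

The following known lemma (compare \cite[Proposition 4.9]{HL00}) serves
only to show that the hazards to be compared exist. We include a proof to
keep the paper self-contained.

\begin{lemma}\label{exist}
A germ-grain model has unique contact, and the distribution of $T$ is
absolutely continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
For a non-empty compact convex set $X$ put $\tau_X(x):=d_B(0,X+x)$. Then
$\{\tau_X\le t\}=tB+X^*$. By Minkowski's theorem \cite[Section 5.1]{Sch93},
the volume of this set is a polynomial in $t\ge0$. Hence
\begin{equation}\label{null}
V_d(\{\tau_X\in A\})=0\quad\text{for every Borel null set }
A\subset(0,\infty).
\end{equation}
If $T$ is finite, it equals one of the numbers $\tau_{X_n}(\xi_n)$. So
$P(T\in A)\le\lambda E[V_d(\{\tau_{X_0}\in A\})]=0$ for such $A$.

By \eqref{null} for one-point sets and Fubini's theorem, the function
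$q(x,y):=P(0<\tau_{X_1}(x)=\tau_{X_2}(y)<\infty)$ vanishes almost
everywhere. The mean number of ordered pairs of distinct grains at the
same positive finite distance is $\int q\,d\alpha_2$, which is $0$ by
(A3). So almost surely on $\{0<T<\infty\}$ only one grain, say $X$, meets
$TB$.

For $s<T$ a hyperplane separates $sB$ from $X$. Letting $s\uparrow T$ and
taking a limit point of the unit normals, we get a unit vector $w$ with
$\max_{y\in TB}\langle w,y\rangle\le\min_{y\in X}\langle w,y\rangle$. The
convex set $X\cap TB$ therefore lies in the support set of $X$ with outer
normal $-w$, and its reflection lies in the support set of $TB^*$ with
the same outer normal. By (A2) it contains no segment, so it is a point.
\end{proof}

\section{Results for general random closed sets}

\begin{proposition}\label{criterion}
Let $Z$ and $\tilde Z$ be random closed sets with unique contact and
positive avoidance functionals. If $\rho:=Q/\tilde Q$ is decreasing with
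respect to inclusion of compact sets, then $Z<_{h-B}\tilde Z$.
\end{proposition}

\begin{proof}
Fix $0\le a<b$. For compact sets $K\subset K'\subset bB$ we have
$\rho(K)\ge\rho(K')\ge\rho(bB)$, and therefore
\begin{equation}\label{step}
Q(K)-Q(K')=\rho(K)\tilde Q(K)-\rho(K')\tilde Q(K')
\ge\rho(bB)\bigl(\tilde Q(K)-\tilde Q(K')\bigr).
\end{equation}

Let $C$ be compact. Consider the compact sector
\[
D_t:=\{-su:0\le s\le t,\ u\in C\cap B^*\}\subset tB
\]
and the time $T_C:=\inf\{t\ge0:Z\cap D_t\ne\emptyset\}$. Then $T\le T_C$,
and by compactness $T_C\le t$ if and only if $Z\cap D_t\ne\emptyset$. On
$\{0<T<\infty\}$ the set $Z$ misses $sB$ for all $s<T$. So $T_C=T$ holds
there exactly when $-Tu\in Z$ for some $u\in C\cap B^*$, that is, when
$U\in C$.

For $a\le s<t\le b$, inequality \eqref{step} with $K=sB$ and
$K'=sB\cup D_t$ reads
\begin{equation}\label{cell}
P(s<T\le T_C\le t)\ge\rho(bB)\,P(s<\tilde T\le\tilde T_C\le t).
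\end{equation}
Cut $(a,b]$ into $2^n$ intervals $(s,t]$ of equal length and sum
\eqref{cell} over them. This gives $P(A_n)\ge\rho(bB)P(\tilde A_n)$, where
$A_n$ is the event that $T$ and $T_C$ lie in the same one of these
intervals. The events $A_n$ decrease to $\{a<T=T_C\le b\}$, and likewise
for $\tilde A_n$. Hence
\begin{equation}\label{key}
P(a<T\le b,\,U\in C)\ge\frac{P(T>b)}{P(\tilde T>b)}\,
P(a<\tilde T\le b,\,\tilde U\in C).
\end{equation}
Both sides are finite measures in $C$, so by inner regularity \eqref{key}
extends from compact sets to all Borel sets. Divide by $(b-a)P(T>b)$ and
let $b\downarrow a$. Since survival functions are right-continuous, we
obtain $r_B(a,C)\ge\tilde r_B(a,C)$.
\end{proof}

\section{Results for Poisson cluster germ-grain models}

Let $\Pi$ be a stationary Poisson process with intensity $\lambda_\Pi$.
Each parent $x\in\Pi$ is replaced by $x+L_x$, where the $L_x$ are
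independent copies of a finite point process $L_0$ with mean size
$\gamma\in(0,\infty)$. The resulting germ process $N$ has intensity
$\lambda=\lambda_\Pi\gamma$. Assumption (A3) holds if the mean measure of
the differences of distinct points of $L_0$ is absolutely continuous,
which is the condition imposed in \cite{LS11}.

Attach independent grains to the points of $x+L_0$, and let $n_K(x)$ be
the number of these grains that hit $K$. The parents having at least one
grain that hits $K$ form an independent thinning of $\Pi$, so their number
is Poisson distributed. Thus
\begin{equation}\label{void}
-\log Q(K)=\lambda_\Pi\int P(n_K(x)\ge1)\,dx
\le\lambda_\Pi\int E[n_K(x)]\,dx=\lambda m(K).
\end{equation}
In particular $Q>0$. By Lemma \ref{exist} and Proposition
\ref{criterion}, two such models satisfy $Z<_{h-B}\tilde Z$ whenever
$\log(\tilde Q/Q)$ is increasing.

We call $N$ a \emph{Neyman-Scott process} if $L_0$ consists of $\eta$
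i.i.d.\ points with distribution $V$, chosen independently of $\eta$. The
next statement is \cite[Proposition 4.9]{LS11}. The case $X_0=\{0\}$ is
\cite[Proposition 3.7]{LS11}.

\begin{theorem}\label{NS}
Let $Z$ and $\tilde Z$ be germ-grain models with Neyman-Scott germs, having
the same germ intensity, cluster point distribution $V$ and grain
distribution. If their cluster sizes satisfy $\eta<_{l-g}\tilde\eta$, then
$Z<_{h-B}\tilde Z$.
\end{theorem}

\begin{proof}
Let $Y$ have distribution $V$ and be independent of $X_0$. The probability
\[
p_K(x):=P\bigl((x+Y+X_0)\cap K\ne\emptyset\bigr)
\]
is the same in both models and increases with $K$. Given $\eta$, the
variable $n_K(x)$ is binomial with parameters $\eta$ and $p_K(x)$. So
$P(n_K(x)\ge1)=1-g(1-p_K(x))$, and \eqref{void} gives
\[
\log\frac{\tilde Q(K)}{Q(K)}=\int\varphi(p_K(x))\,dx,
\]
where
\[
\varphi(p):=\frac{\lambda}{E[\eta]}\bigl(1-g(1-p)\bigr)
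-\frac{\lambda}{E[\tilde\eta]}\bigl(1-\tilde g(1-p)\bigr).
\]
By \eqref{lg} we have $\varphi'\ge0$ on $[0,1]$. Hence $\log(\tilde Q/Q)$
is increasing.
\end{proof}

In a \emph{Gauss-Poisson process} the cluster is $\{0\}$ with probability
$1-p$ and $\{0,Y\}$ with probability $p$, where $Y$ is a random vector
independent of this choice. We recover \cite[Proposition 4.10]{LS11}.

\begin{proposition}\label{GP}
Let $Z$ and $\tilde Z$ be germ-grain models with Gauss-Poisson germs,
having the same germ intensity, distribution of $Y$ and grain
distribution. If $p\le\tilde p$, then $Z<_{h-B}\tilde Z$.
\end{proposition}

\begin{proof}
With $Y,X_1,X_2$ independent, put
\[
c(K):=\int P(\text{$x+X_1$ and $x+Y+X_2$ both hit $K$})\,dx\le m(K).
\]
Since $n_K(x)\le2$, we have $P(n_K(x)\ge1)=E[n_K(x)]-P(n_K(x)=2)$. So
\eqref{void} gives $-\log Q=\lambda m-\lambda_\Pi pc$, where
$\lambda_\Pi=\lambda/(1+p)$. Therefore
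\[
\log\frac{\tilde Q}{Q}
=\lambda\Bigl(\frac{\tilde p}{1+\tilde p}-\frac{p}{1+p}\Bigr)c,
\]
which is increasing because $c$ is.
\end{proof}

The \emph{Boolean model} is the case $L_0=\{0\}$, in which \eqref{void}
gives $Q=e^{-\lambda m}$. The next result is \cite[Corollary 4.6]{LS11}.

\begin{proposition}\label{Boolean}
Let $Z$ be a Boolean model and $\tilde Z$ any Poisson cluster germ-grain
model with the same germ intensity and grain distribution. Then
$Z<_{h-B}\tilde Z$.
\end{proposition}

\begin{proof}
By \eqref{void} for $\tilde Z$,
\[
\log\frac{\tilde Q(K)}{Q(K)}=\lambda m(K)+\log\tilde Q(K)
=\tilde\lambda_\Pi\int E\bigl[(\tilde n_K(x)-1)^+\bigr]\,dx,
\]
and $\tilde n_K(x)$ increases with $K$.
\end{proof}

\section{Results for mixed Poisson germ-grain models}

Now let $N$ be, conditionally on a random variable $\Lambda\ge0$ with
$0<E[\Lambda]<\infty$, a stationary Poisson process with intensity
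$\Lambda$. Assumption (A3) is then automatic. Write
$\ell(s):=E[e^{-s\Lambda}]$. Following \cite[(5.3)]{LS11}, we write
$\Lambda<_{cum}\tilde\Lambda$ if
\begin{equation}\label{cum}
-\frac{\ell'(s)}{\ell(s)}\ge-\frac{\tilde\ell'(s)}{\tilde\ell(s)},
\quad s\ge0.
\end{equation}
This says that $\ell/\tilde\ell$ is decreasing, so it is, up to the
direction of the sign, the Laplace transform ratio order of Shaked and
Wong \cite{SW97a}. The following is \cite[Proposition 5.2]{LS11}.

\begin{theorem}\label{mixed}
Let $Z$ and $\tilde Z$ be germ-grain models with mixed Poisson germs and
the same grain distribution. If $\Lambda<_{cum}\tilde\Lambda$, then
$Z<_{h-B}\tilde Z$.
\end{theorem}

\begin{proof}
Conditioning on $\Lambda$ gives $Q(K)=\ell(m(K))>0$. Since $m$ is
increasing and $\ell/\tilde\ell$ is decreasing, $Q/\tilde Q$ is
decreasing. Apply Lemma \ref{exist} and Proposition \ref{criterion}.
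\end{proof}

Taking $\Lambda$ constant, we get \cite[Corollary 5.4]{LS11}.

\begin{corollary}
Proposition \ref{Boolean} remains true if $\tilde Z$ has mixed Poisson
germs.
\end{corollary}

\begin{proof}
Here $\Lambda\equiv\lambda=E[\tilde\Lambda]$. The function
$\tilde\ell(s)/\ell(s)=E[e^{-s(\tilde\Lambda-\lambda)}]$ is convex on
$[0,\infty)$ and has right derivative $0$ at $0$. Hence it is increasing.
\end{proof}

\begin{remark}
The relation $<_{cum}$ is also described in \cite{LS11} by a condition on
cumulant generating functions, which amounts to \eqref{cum} for
$s\in[0,1]$ only. The two conditions differ, as the gamma distributions
with $\ell(s)=(1+s)^{-1}$ and $\tilde\ell(s)=(1+s/3)^{-2}$ show. The
argument in \cite{LS11} uses the full range $s\ge0$, and this range is
needed. For $X_0=\{0\}$ and $B$ the unit ball we have
$P(T>t)=\ell(V_d(B)t^d)$, so $Z<_{h-B}\tilde Z$ implies \eqref{cum}.
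\end{remark}

\section{Concluding remarks}

In each comparison above we showed that $Q/\tilde Q$ is decreasing. Its
value at the empty set is $1$, so its value at $\{0\}$ is at most $1$.
Thus the volume fractions always satisfy $P(0\in Z)\ge P(0\in\tilde Z)$.
This contains \cite[Propositions 4.7 and 5.5]{LS11}, where $Z$ is a
Boolean model.

Convexity of the grains and assumptions (A2) and (A3) were used only in
Lemma \ref{exist}. With the hazard defined by \eqref{hazard}, the
comparisons therefore hold for arbitrary compact grains satisfying (A1),
provided both models have unique contact. For the undirected hazard even
this proviso can be dropped, since one can take $T_C=T$ in the proof of
Proposition \ref{criterion}.

The method yields inequalities rather than formulas. We have not
considered the explicit expressions for $r_B$ in \cite{LS11}, their
asymptotics, or the comparison of rescaled point clusters in
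\cite[Propositions 3.13 and 3.14]{LS11}.

\begin{thebibliography}{99}

\bibitem{BY14} B. B{\l}aszczyszyn and D. Yogeshwaran (2014).
On comparison of clustering properties of point processes.
{\sl Advances in Applied Probability} {\bf 46}, 1--20.

\bibitem{DVJ03} D.J. Daley and D. Vere-Jones (2003).
{\em An Introduction to the Theory of Point Processes}, Volume I, 2nd
edition. Springer, New York.

\bibitem{Hall88} P. Hall (1988).
{\em Introduction to the Theory of Coverage Processes}. Wiley, New York.

\bibitem{HKS03} T. Hu, B.-E. Khaledi and M. Shaked (2003).
Multivariate hazard rate orders.
{\sl Journal of Multivariate Analysis} {\bf 84}, 173--189.

\bibitem{HL00} D. Hug and G. Last (2000).
On support measures in Minkowski spaces and contact distributions in
stochastic geometry. {\sl Annals of Probability} {\bf 28}, 796--850.

\bibitem{HLW02} D. Hug, G. Last and W. Weil (2002).
Generalized contact distributions of inhomogeneous Boolean models.
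{\sl Advances in Applied Probability} {\bf 34}, 21--47.

\bibitem{LH99} G. Last and M. Holtmann (1999).
On the empty space function of some germ-grain models.
{\sl Pattern Recognition} {\bf 32}, 1587--1600.

\bibitem{LS11} G. Last and R. Szekli (2011).
Comparisons and asymptotics for empty space hazard functions of germ-grain
models. {\sl Advances in Applied Probability} {\bf 43}, 943--962.
arXiv:1012.3056.

\bibitem{MS02} A. M\"uller and D. Stoyan (2002).
{\em Comparison Methods for Stochastic Models and Risks}. Wiley,
Chichester.

\bibitem{Sch93} R. Schneider (1993).
{\em Convex Bodies: the Brunn-Minkowski Theory}. Cambridge University
Press, Cambridge.

\bibitem{SW97a} M. Shaked and T. Wong (1997).
Stochastic orders based on ratios of Laplace transforms.
{\sl Journal of Applied Probability} {\bf 34}, 404--419.

\bibitem{SW97b} M. Shaked and T. Wong (1997).
Stochastic comparisons of random minima and maxima.
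{\sl Journal of Applied Probability} {\bf 34}, 420--425.

\bibitem{SS80} H. Stoyan and D. Stoyan (1980).
On some partial orderings of random closed sets.
{\sl Math. Operationsforsch. Statist. Ser. Optimization} {\bf 11},
145--154.

\bibitem{Ts75} A. Tsiatis (1975).
A nonidentifiability aspect of the problem of competing risks.
{\sl Proceedings of the National Academy of Sciences USA} {\bf 72},
20--22.

\end{thebibliography}
\end{document}
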